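\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nat}{\mathbb{Z}_+}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\gen}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Heavy Tails in Fluid Stable Queueing Networks:\\
A Short Proof of the Gamarnik--Meyn Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Markovian multiclass queueing network, stability of the fluid limit
model guarantees that every moment of the steady-state queue length is
finite. Gamarnik and Meyn showed that it does not guarantee an exponential
tail. They found a stationary policy for the Rybko--Stolyar network whose
fluid limit model is stable, while $\|Q\|^{\log\|Q\|}$ has infinite
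steady-state mean.

We give a short and elementary proof of their theorem. The policy is the
classical unstable priority rule, overridden at each arrival with a small
probability that depends only on the total number of jobs. Fluid stability
then reduces to a bound on the gaps of a Poisson process, and the tail
estimate to the law of large numbers for an overloaded M/M/1 queue. The proof
gives the stronger bound $\pr(\|Q\|\ge s)\ge s^{-2\sqrt{\log s}}$ for all
large $s$.
\end{abstract}

\section{Introduction}

How likely is a stable queueing network to hold a very large number of jobs?
For a stable M/M/1 queue or Jackson network this probability is exponentially
small. For multiclass networks even stability is delicate. The examples of
Kumar and Seidman \cite{ks} and Rybko and Stolyar \cite{rs} show that queues
can grow without bound although each server has load less than one.

The standard test for stability is the fluid limit model. Dai \cite{dai} and
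Stolyar \cite{stolyar} showed that a network is positive recurrent if its
fluid limits drain. Dai and Meyn \cite{daimeyn} showed that the steady-state
queue lengths then have moments of all orders, provided that the interarrival
and service times do.

Gamarnik and Meyn \cite{gm} proved that exponential moments can nevertheless
fail to exist. We know of no proof other than theirs. Their policy holds jobs
back in an entry buffer of the Rybko--Stolyar network, and releases them with
a probability determined by the number held. Stability is obtained from a
regenerative analysis of these releases. For the tail, they follow the growing
oscillations of the network one cycle at a time, with large deviations
estimates for each emptying time. The loads are taken close to one to balance
the constants in the two arguments, and a maximal inequality transfers the
result to steady state.

The purpose of this paper is to show that these steps are unnecessary if the
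release probability is a function $\psi(n)$ of the \emph{total} number $n$ of
jobs. There are two reasons.
\begin{enumerate}
\item[(a)] If $\psi(n)$ is much larger than $1/n$, releases are only $o(n)$
time units apart. The entry buffers are then invisible on the fluid scale, and
each route drains like a stable single-server queue.
\item[(b)] Until the first random release, the total number of jobs is an
overloaded M/M/1 queue. It grows linearly, however the individual buffers
oscillate. The probability that no such release occurs during the first $n$
arrivals is therefore roughly $\exp(-c\sum_{k\le n}\psi(k))$.
\end{enumerate}
Taking $\psi(n)$ of order $\sqrt{\log n}/n$ satisfies (a), and makes the sum
in (b) of order $(\log n)^{3/2}$. This is smaller than the $(\log n)^2$ that
the theorem allows.

Several ingredients come from earlier work. The choice of network, the zero
service times at the entry buffers, and the idea of randomizing between a
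stable and an unstable rule are taken from \cite{gm}. Statement (b) rests on
the known fact that the two priority classes are never served together. This
goes back to Botvich and Zamyatin \cite{bz}, and is the basis of the virtual
stations of Dai and Vande Vate \cite{dvv}. Interventions spaced $o(n)$ apart,
as in (a), also underlie the discrete-review policies of Maglaras \cite{mag}.
Quadratic Lyapunov functions are a standard tool for networks \cite{km}. The
proof does not rely on any result of these papers. Beyond elementary
probability it uses Foster's criterion and Kendall's renewal theorem, which are
stated where they are applied.

Section~\ref{main} contains the model and the theorem, and
Section~\ref{policy} the policy. Statements (a) and (b) are made precise and
proved in Sections~\ref{stability} and \ref{tail}, respectively.

As for notation, $\|x\|=\sum_i|x_i|$, logarithms are natural, and $f\sim g$
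means $f/g\to1$. A subscript on $\pr$ or $\E$ gives the initial state or the
initial distribution.

\section{The model and the main result}
\label{main}

We use the model and the definitions of \cite{gm}. The Rybko--Stolyar network
has two routes. Jobs on the first visit buffer~1 and then buffer~2, and jobs
on the second visit buffer~3 and then buffer~4. Server~1 is responsible for
buffers 1 and 4, and server~2 for buffers 2 and 3. The queue lengths are right
continuous and satisfy
\begin{equation}
\label{network}
\begin{aligned}
Q_i(t)&=Q_i(0)+A_i(t)-D_i(t), && i=1,3,\\
Q_i(t)&=Q_i(0)+D_{i-1}(t)-D_i(t), && i=2,4.
\end{aligned}
\end{equation}
The arrival process $A_i$ is Poisson with rate $\lambda_i$, and we write
$A=A_1+A_3$. At the \emph{exit buffers} $i=2,4$ we have $D_i(t)=S_i(Z_i(t))$,
where $S_i$ is Poisson with rate $\mu_i$ and $Z_i(t)$ is the time devoted to
buffer $i$ during $[0,t]$. As in the example of \cite{gm}, the \emph{entry
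buffers} have service rates $\mu_1=\mu_3=\infty$. Serving an entry buffer
therefore \emph{drains} it: all of its jobs move at once to the next buffer.

A randomized stationary policy makes its decisions at arrivals and service
completions, using the current state, the type of the event, and independent
randomness. For this purpose the $k$th job to enter the network carries a
\emph{mark} $U_k$, uniform on $[0,1]$. The marks and the four Poisson processes
are mutually independent. We write $Q(t;x)$ for the process that they generate
from the initial state $x$. A policy is \emph{non-idling} if every server that
has a job is working.

For a sample point $\omega$, a \emph{fluid limit} is any limit $q$, uniform on
compact time intervals, of
\[
\kappa^{-1}Q(\kappa t;\lfloor\kappa x\rfloor),\qquad t\ge0,
\]
along a sequence $\kappa\to\infty$, where $x\in\mathbb{R}_+^4$. The fluid limit
model is \emph{stable} if there is a constant $T_0$ such that, for almost every
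$\omega$, every fluid limit with $\|q(0)\|=1$ vanishes on $[T_0,\infty)$.

An invariant probability measure $\pi$ has an \emph{exponential tail} if
$\sum_x\pi(x)e^{\theta\|x\|}<\infty$ for some $\theta>0$. The process is
\emph{exponentially ergodic} if there is $\theta>0$ such that
$\pr_x(Q(t)=y)-\pi(y)=o(e^{-\theta t})$ for all states $x,y$.

The following is Theorem~2.3 of \cite{gm}, strengthened by the bound
\eqref{tailbound}.

\begin{theorem}
\label{theorem:main}
Let $\lambda_1=\lambda_3=2$, $\mu_2=\mu_4=3$ and $\mu_1=\mu_3=\infty$. The
network \eqref{network} admits a non-idling, randomized stationary policy for
which the following hold.
\begin{enumerate}
\item All interarrival and service times are independent and exponential, with
the rates above.
\item The fluid limit model is stable, with $T_0=1$, and $Q$ has a unique
invariant probability measure $\pi$.
\item For all sufficiently large $s$,
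\begin{equation}
\label{tailbound}
\pr_\pi(\|Q(0)\|\ge s)\ge s^{-2\sqrt{\log s}}.
\end{equation}
Consequently $\E_\pi[\Psi(\|Q(0)\|)]=\infty$, where $\Psi(s)=s^{\log s}$ and
$\Psi(0)=0$. The measure $\pi$ has no exponential tail, and $Q$ is not
exponentially ergodic.
\end{enumerate}
\end{theorem}

Part 1 holds by construction, so only Parts 2 and 3 require proof.

\section{The scheduling policy}
\label{policy}

Define
\[
\psi(n)=\frac{\sqrt{1+\log n}}{2n},\qquad n\ge1 .
\]
This function is decreasing, with values in $(0,1/2]$. The policy consists of
two rules.
\begin{enumerate}
\item[(i)] \emph{Priority.} Each server works on its exit buffer whenever that
buffer is non-empty. Buffer~1 is drained whenever buffer~4 is empty, and
buffer~3 is drained whenever buffer~2 is empty.
\item[(ii)] \emph{Override.} Suppose that the $k$th arrival brings the total
number of jobs to $n$. If $U_k\le\psi(n)$, the buffer that this job has just
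entered is drained.
\end{enumerate}
Rule (i) alone is the priority policy of Rybko and Stolyar. Rule (ii) takes no
time, so a non-empty exit buffer always receives the full effort of its server.

The policy is stationary and non-idling. Under it, $Q$ is a Markov process
with bounded jump rates on
\[
\sfX=\{x\in\nat^4:\ x_1=0\text{ if }x_4=0,\ \text{ and }\ x_3=0\text{ if }x_2=0\}.
\]
An initial state outside $\sfX$ is moved into $\sfX$ at time zero, without
change of norm, by applying rule (i) at both servers simultaneously.

The process is irreducible on $\sfX$. Indeed, $\|x\|$ consecutive service
completions at exit buffers lead from $x$ to $0$. In the other direction,
arrivals that trigger rule (ii) lead from $0$ to $(0,x_2,0,x_4)$, and arrivals
that do not trigger it lead from there to $x$.

\section{Fluid stability and positive recurrence}
\label{stability}

Part 2 of Theorem~\ref{theorem:main} follows from the next theorem and
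Proposition~\ref{prop:foster}.

\begin{theorem}
\label{theorem:fluid}
With probability one, for every $t\ge1$,
\[
\lim_{\kappa\to\infty}\ \max_{\|x\|\le\kappa}\ \frac{\|Q(\kappa t;x)\|}{\kappa}=0 .
\]
In particular, the fluid limit model is stable with $T_0=1$.
\end{theorem}

For fixed $n$, the arrivals to buffer~1 whose marks are at most $\psi(n)$ form
a Poisson process with rate $2\psi(n)$. Its points cut $[0,n]$ into
subintervals. Let $G_n$ be the length of the longest one.

\begin{lemma}
\label{lemma:gaps}
With probability one, $G_n/n\to0$ as $n\to\infty$ through the powers of two.
\end{lemma}

\begin{proof}
Fix an integer $m\ge1$ and split $[0,n]$ into $m$ equal parts. If $G_n>2n/m$,
one of the parts contains no point. Hence
\[
\pr(G_n>2n/m)\le m\,e^{-2n\psi(n)/m}=m\,e^{-\sqrt{1+\log n}/m}.
\]
For $n=2^j$ this is summable in $j$. Apply the Borel--Cantelli lemma for each
$m$.
\end{proof}

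\begin{proof}[Proof of Theorem~\ref{theorem:fluid}]
By symmetry it suffices to treat $Y=Q_1+Q_2$, the number of jobs on the first
route. Fix a sample point at which Lemma~\ref{lemma:gaps} holds and the four
Poisson processes obey the strong law of large numbers. Fix $t\ge1$, put
$u=\kappa t$, and let $\|x\|\le\kappa$. By the strong law, the increment of
each Poisson process over a subinterval of $[0,u]$ equals its mean plus
$o(\kappa)$, uniformly over subintervals. All error terms below are uniform
in $x$.

We first bound $Q_1$. Let $n$ be the least power of two with
$n\ge\kappa+u+A(u)$, and put $g=G_n$. Then $n=O(\kappa)$, so $g=o(\kappa)$. On
$[0,u]$ we have $\|Q\|\le n$. Since $\psi$ is decreasing, every arrival to
buffer~1 during $[0,u]$ with mark at most $\psi(n)$ triggers rule (ii). Thus
for $g<v\le u$ buffer~1 is drained at some time in $[v-g,v]$, and
\begin{equation}
\label{entry}
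\sup_{g<v\le u}Q_1(v)\le\sup_{g<v\le u}\bigl(A_1(v)-A_1(v-g)\bigr)=o(\kappa).
\end{equation}

Now let $\sigma=\sup\{v\le u:Q_2(v)=0\}$, with $\sigma=0$ if there is no such
$v$. Buffer~2 is served throughout $(\sigma,u]$, so
$[Z_2(\sigma),Z_2(u)]$ is a subinterval of $[0,u]$ of length $u-\sigma$. Since
$A_1$ has rate 2 and $S_2$ has rate 3,
\begin{equation}
\label{drain}
Y(u)=Y(\sigma)-(u-\sigma)+o(\kappa).
\end{equation}
If $\sigma\le g$, then $Y(\sigma)\le\kappa+A_1(g)=\kappa+o(\kappa)$ and
$u-\sigma\ge\kappa-g$. If $\sigma>g$, then $Y(\sigma)=o(\kappa)$ by
\eqref{entry}, because buffer~2 is empty at or immediately before time
$\sigma$, and $Y$ has jumps of size one. In both cases \eqref{drain} gives
$0\le Y(u)\le o(\kappa)$.
\end{proof}

Since some service rates are infinite, we verify the existence of $\pi$
directly. We use Foster's criterion \cite{foster} in its continuous-time form:
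\emph{an irreducible Markov process on a countable set, with bounded jump rates
and generator $\gen$, is positive recurrent if some function $V\ge0$ has
$\gen V$ finite everywhere and $\gen V\le-1$ outside a finite set.}

\begin{prop}
\label{prop:foster}
The process $Q$ is positive recurrent. Hence it has a unique invariant
probability measure $\pi$, and $\pi(0)>0$.
\end{prop}

\begin{proof}
Let $V(x)=(x_1+x_2)^2+x_1^2+(x_3+x_4)^2+x_3^2$, and write $p=\psi(\|x\|+1)$.
The sum $y=x_1+x_2$ increases by one at rate 2, and decreases by one at rate 3
when $x_2>0$. When $x_2=0$ it equals $x_1$. Therefore
\[
\gen(y^2)=2(2y+1)-3(2y-1)1\{x_2>0\}\le-2y+6x_1+5 .
\]
Only an arrival to buffer~1 can increase $x_1$, and such an arrival resets
$x_1$ to zero with probability at least $p$. Therefore
\[
\gen(x_1^2)\le2\bigl[(1-p)(x_1+1)^2-x_1^2\bigr]\le4x_1+2-2px_1^2 .
\]
Add the two bounds, use $10x_1-2px_1^2\le25/(2p)$, and do the same for the
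second route. This gives
\[
\gen V(x)\le-2\|x\|+14+\frac{25}{\psi(\|x\|+1)} .
\]
The right side tends to $-\infty$ as $\|x\|\to\infty$, because
$1/\psi(n)=o(n)$.
\end{proof}

\section{A lower bound on the stationary tail}
\label{tail}

In this section we prove Part 3 of Theorem~\ref{theorem:main}. Start the
network empty, and let $Q^\circ$ be the process generated by the same
$A_1,A_3,S_2,S_4$ under rule (i) alone. It does not depend on the marks.

\begin{lemma}
\label{lemma:mm1}
The process $N(t)=\|Q^\circ(t)\|$ is an M/M/1 queue with arrival rate $4$ and
service rate $3$.
\end{lemma}

\begin{proof}
We claim that $Q^\circ$ visits only $0$ and states of the form $(a,0,0,b)$ or
$(0,b,a,0)$, with $a\ge0$ and $b\ge1$. From $0$ it moves to $(0,0,0,1)$ or
$(0,1,0,0)$. From $(a,0,0,b)$, an arrival increases $a$ or $b$ by one. A
service completion decreases $b$ by one if $b\ge2$, and leads to $(0,a,0,0)$ if
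$b=1$. The case $(0,b,a,0)$ is symmetric, and the claim follows. Thus exactly
one exit buffer is in service whenever $N>0$. So $N$ increases at rate $2+2$,
and decreases at rate 3 when it is positive.
\end{proof}

\begin{prop}
\label{prop:excursion}
Let $\mathcal{E}_s$ be the event that $\|Q(2s)\|\ge s$ and $Q(t)\ne0$ for all
$t\in[1,2s]$. Then
\[
\lim_{s\to\infty}s^{2\sqrt{\log s}}\,\pr_0(\mathcal{E}_s)=\infty .
\]
\end{prop}

\begin{proof}
Let $N_k$ be the value of $N$ just after the $k$th arrival. If $U_k>\psi(N_k)$
for all $k\le A(2s)$, then rule (ii) is not triggered during $[0,2s]$, and
$Q=Q^\circ$ on this interval. Given the four Poisson processes, the
conditional probability of these inequalities is
\[
R_s=\prod_{k\le A(2s)}\bigl(1-\psi(N_k)\bigr).
\]
Writing $\mathcal{E}^\circ_s$ for the event $\mathcal{E}_s$ with $Q^\circ$ in
place of $Q$, we obtain
\begin{equation}
\label{product}
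\pr_0(\mathcal{E}_s)\ge\E\bigl[1_{\mathcal{E}^\circ_s}R_s\bigr].
\end{equation}

By Lemma~\ref{lemma:mm1} and the strong law, almost surely $N(t)\sim t$ and
$A(t)\sim4t$. Hence $N_k\sim k/4$, and almost surely
\[
-\log R_s\ \sim\sum_{k\le A(2s)}\frac{2\sqrt{\log k}}{k}
\ \sim\ \frac43(\log s)^{3/2}.
\]
Since $4/3<2$, it follows that $s^{2\sqrt{\log s}}R_s\to\infty$ almost surely.

With positive probability the overloaded queue $N$ is non-empty at all times
$t\ge1$. Almost surely on this event, $\mathcal{E}^\circ_s$ holds for all large
$s$, because $N(2s)\sim2s$. Multiply \eqref{product} by $s^{2\sqrt{\log s}}$
and apply Fatou's lemma.
\end{proof}

For the last assertion of the theorem we use Kendall's renewal theorem
\cite[Theorem~15.1.1]{mt}: \emph{let $\tau$ be the first return time to a state
$z$ of an irreducible, aperiodic Markov chain on a countable set, with
transition matrix $P$ and invariant probability $\pi$. If $P^n(z,z)$ converges
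to $\pi(z)$ geometrically fast, then $\E_z[e^{\epsilon\tau}]<\infty$ for some
$\epsilon>0$.}

\begin{proof}[Proof of Part 3 of Theorem~\ref{theorem:main}]
By invariance of $\pi$,
\[
\pr_\pi(\|Q(0)\|\ge s)=\pr_\pi(\|Q(2s)\|\ge s)\ge\pi(0)\,\pr_0(\mathcal{E}_s).
\]
Since $\pi(0)>0$, Proposition~\ref{prop:excursion} gives \eqref{tailbound}. The
function $\Psi$ is increasing on $[1,\infty)$, so for all large $s$,
\[
\E_\pi[\Psi(\|Q(0)\|)]\ge\Psi(s)\,\pr_\pi(\|Q(0)\|\ge s)
\ge s^{\log s-2\sqrt{\log s}} .
\]
Letting $s\to\infty$ shows that the expectation is infinite. The same argument
applies with $e^{\theta s}$ in place of $\Psi(s)$, for any $\theta>0$, so
$\pi$ has no exponential tail.

Finally, the chain $Q(0),Q(1),Q(2),\dots$ is irreducible and aperiodic, with
invariant probability $\pi$. Let $\tau$ be its first return time to $0$. On
$\mathcal{E}_s$ we have $\tau>2s$, so for every $\epsilon>0$,
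\[
\E_0[e^{\epsilon\tau}]\ge e^{2\epsilon s}\,\pr_0(\mathcal{E}_s)\to\infty
\qquad\text{as }s\to\infty .
\]
By Kendall's theorem, $\pr_0(Q(n)=0)$ does not converge to $\pi(0)$
geometrically fast. Hence $Q$ is not exponentially ergodic.
\end{proof}

\end{document}
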